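\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\MF}{\mathcal M_F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Skeletons of lattice trees from ordinary super-Brownian convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a critical spread-out lattice tree in dimension $d>8$, or a critical branching random walk, conditioned on long survival. Cabezas, Fribergh, Holmes and Perkins proved that the subtree spanned by the root and $K$ uniform vertices converges to the corresponding skeleton of historical Brownian motion. Their proof starts from the convergence of historical processes. We give a short proof that starts instead from the finite-dimensional convergence of the ordinary measure-valued process. For $d>8$ the space-time support of super-Brownian motion is a topological tree, so an ancestral path that stays inside it is determined by its endpoint. The same estimates show that the skeleton approximates the whole tree when $K$ is large.
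\end{abstract}

\noindent{\bf Keywords:} lattice trees, branching random walk, historical Brownian motion, Brownian snake.

\noindent{\bf MSC2020:} 82B41, 60F17, 60G57, 60J80.

\section{Introduction and main results}

In dimensions $d>8$, large critical lattice trees resemble critical branching random walk, provided the model is sufficiently spread out. Derbez and Slade \cite{DS} made this precise for trees of a given size. When the tree is conditioned to reach a distant generation, its generations form a measure-valued process that converges to super-Brownian motion \cite{H08,HP07,HH}. This process records where individuals are, but not how they are related. The historical process also records their ancestral paths. Its convergence to historical Brownian motion was obtained by a further lace expansion analysis in \cite{Hist}.

Random walk on the tree depends on the genealogy. Cabezas, Fribergh, Holmes and Perkins \cite{CFHP} deduced from \cite{Hist} that the skeleton spanned by the root and $K$ uniform vertices converges. Using the work of Holmes and Perkins on the range \cite{HP20}, they also showed that the skeleton approximates the whole tree for large $K$. Ben Arous, Cabezas and Fribergh \cite{BCF} derived the scaling limit of the walk from these two results. For percolation, Blanc-Renaudie and Hutchcroft \cite{BH} recently proved convergence of the embedded metric structure by computing the asymptotics of refined $k$-point functions. For branching random walk see also \cite{JM}.

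We give short proofs of both results of \cite{CFHP}. We do not use historical convergence, the range theorems, or the moment formulas for historical Brownian motion. The convergence proof has three steps.
\begin{enumerate}
\item The descendants of a vertex are dominated by an independent copy of the tree. So a vertex with distant descendants has macroscopic mass nearby, and limits of ancestral paths stay in the space-time support of the limiting super-Brownian motion.
\item For $d>8$ that support contains no loop, so the limiting paths must be the historical ones. A branching random walk in low dimension is a projection of one in high dimension.
\item The branch time of two paths is approximated by the time they spend close together, which is a continuous functional. One first-moment bound controls the error.
\end{enumerate}

Several ingredients have antecedents. Barlow and Perkins \cite{BP} showed that super-Brownian motion determines its historical process when $d\ge5$. The absence of loops goes back to \cite{DIP}; see also \cite{Cr}. Lemma~\ref{cut} is a tree-graph inequality in the sense of \cite{AN}, and cuts of this kind are used in \cite{HP20,CFHP}. Lemmas~\ref{thin} and~\ref{mod} are simple versions of the mass bound and the modulus of continuity in \cite{HP20}. The estimate in step 3 is an integrated form of the two estimates in \cite[Section 3.3]{CFHP}. The main new point is that steps 1 and 2 replace the historical convergence theorem.

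We write $\MF(\cdot)$ for finite measures with the weak topology, $\D$ for the Skorokhod space of paths $\R_+\to\R^d$, and $\|\cdot\|$ for the Euclidean norm. Put $\Omega=(\Z^d\cap[-L,L]^d)\setminus\{0\}$.

\subsection{Branching random walk}

Let $\T$ be a Galton--Watson tree whose offspring law has mean one, variance $\gamma>0$ and finite moments of all orders. The root is placed at $0$, and each child is displaced from its parent by an independent uniform element of $\Omega$. The position of $x\in\T$ is $\varphi(x)$. We shall also use the same model in $\Z^{9d}$, with the Cartesian power $\Omega^9$ in place of $\Omega$.

\subsection{Lattice trees}

A lattice tree is a finite tree $T$ with vertices in $\Z^d$ and edges $\{x,y\}$ satisfying $x-y\in\Omega$. For $T\ni0$ set
\[
\P(\T=T)=\rho^{-1}\lambda^{\#\{\text{edges of }T\}},
\]
where $\lambda$ is the radius of convergence of the sum of these weights and $\rho$ normalises. We always take $d>8$ and $L$ sufficiently large, in which case $\rho<\infty$. The root is $0$, and $\varphi(x)=x$.

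\subsection{Scaling limits}

In either model, $|x|$ is the generation of $x$, $x_k$ is its ancestor in generation $k\le|x|$, and $\T_m$ is the $m$th generation. The rescaled ancestral path of $x$ is $w^n_x(t)=\varphi(x_{\lfloor nt\rfloor\wedge|x|})/\sqrt n$. Define
\[
X^n_t=\frac1{C_0n}\sum_{x\in\T_{\lfloor nt\rfloor}}\delta_{\varphi(x)/\sqrt n},\qquad
H^n_t=\frac1{C_0n}\sum_{x\in\T_{\lfloor nt\rfloor}}\delta_{w^n_x},\qquad
S^n=\frac{1+\max_x|x|}{n}.
\]
Let $B$ be Brownian motion in $\R^d$ with variance $\sigma_0^2$ per coordinate. Let $H$ be the associated historical Brownian motion with branching rate one, under its canonical measure $\N$. Write $X$ for its super-Brownian motion and $S$ for its extinction time. Then $\N(S>t)=2/t$ and $\N[X_t(f)]=\E f(B_t)$. Put $\P^s_n=\P(\,\cdot\mid S^n>s)$ and $\N^s=\N(\,\cdot\mid S>s)$.

We quote three facts about the discrete models. They hold for suitable constants $C_0,\sigma_0>0$, which are the ones used in \cite{CFHP}.
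\begin{itemize}
\item[(A1)] $t\,\P(S^1>t)$ has a positive finite limit as $t\to\infty$.
\item[(A2)] $\E\#\T_m\le C$ and $\E\sum_{x\in\T_m}\|\varphi(x)\|^6\le Cm^3$ for all $m$.
\item[(A3)] For every $s>0$, the finite-dimensional distributions of $(X^n_t)_{t>0}$ under $\P^s_n$ converge to those of $(X_t)_{t>0}$ under $\N^s$.
\end{itemize}
For lattice trees, (A1) is \cite[Theorem 1.4]{HH} and (A2) is contained in \cite[Theorem 1.3]{SS}. Fact (A3) follows from \cite{H08} and (A1) by \cite[Proposition 2.4]{HP07}. For branching random walk, with steps in $\Omega$ or $\Omega^9$, all three are classical; see \cite[Section II.7]{Per} and \cite[Section 2]{HP07}.

\subsection{Sampling individuals}

Let $I^n(du,dw)=du\,H^n_u(dw)$ and $I(du,dw)=du\,H_u(dw)$. Let $J^n$ and $J$ be their normalisations to probability measures. Given $\T$, draw $V_1,\dots,V_K$ independently and uniformly from $\T$. Set $W^n_i=w^n_{V_i}$, and take $U^n_i$ uniform in $[|V_i|/n,(|V_i|+1)/n)$, independently. The pairs $(U^n_i,W^n_i)$ are then conditionally i.i.d.\ with law $J^n$. Likewise let $(U_i,W_i)$ be conditionally i.i.d.\ with law $J$. We write $W^n$ and $W$ for the $K$-tuples of paths, and keep the symbols $\P^s_n$ and $\N^s$ for the enlarged laws.

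We use the Brownian snake representation of $I$ \cite[Chapter IV]{LG99}. Under $\N^s$, let $(\zeta_r)_{0\le r\le\theta}$ be a Brownian excursion conditioned to exceed $s$. Let $m(r,r')$ be its minimum between $r$ and $r'$. The snake $(\xi_r)$ is a continuous path-valued process such that $\xi_r$ and $\xi_{r'}$ always agree up to time $m(r,r')$. Given $\zeta$, they are copies of $B$ stopped at $\zeta_r$ and $\zeta_{r'}$, with independent increments after time $m(r,r')$. Then
\begin{equation}\label{snake}
I=\tfrac14\int_0^\theta\delta_{(\zeta_r,\xi_r)}\,dr,\qquad S=\max\zeta .
\end{equation}
The quotient $\T_\zeta$ of $[0,\theta]$ by the pseudometric $d_\zeta(r,r')=\zeta_r+\zeta_{r'}-2m(r,r')$ is a compact real tree \cite[Section 2]{LG05}. In particular, two distinct points of $\T_\zeta$ are joined by exactly one arc.

\subsection{Graph spatial trees}

A \emph{shape} is a tree with a root of degree one, $K$ further leaves labelled $1,\dots,K$, and all other vertices of degree three. A \emph{graph spatial tree} \cite{Cr} consists of a shape, positive edge lengths, and a continuous map from the resulting metric tree to $\R^d$ that sends the root to $0$. To compare two with the same shape, parametrise every edge affinely by $[0,1]$, and add the largest difference of edge lengths to the uniform distance between the maps. This distance is truncated at $1$, and different shapes are at distance $1$. Adjoining an isolated point $\varnothing$ gives the space $\mathbb T_{gst}$.

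The lifetime of a path $w$ is $\mathfrak L(w)=\inf\{u: w\text{ is constant on }[u,\infty)\}$. For paths $w=(w_1,\dots,w_K)$ that start at $0$ and have finite lifetimes, the matrix $\tau(w)$ of branch times is
\[
\tau_{ij}=\inf\{t:w_i(t)\ne w_j(t)\}\wedge\mathfrak L(w_i)\wedge\mathfrak L(w_j).
\]
Since $\tau_{ik}\ge\tau_{ij}\wedge\tau_{jk}$, the two smallest of $\tau_{ij},\tau_{ik},\tau_{jk}$ are equal. Call $w$ \emph{non-degenerate} if all entries are positive, $\tau_{ij}<\tau_{ii}\wedge\tau_{jj}$ for $i\ne j$, and $\tau_{ij},\tau_{ik},\tau_{jk}$ are not all equal when $i,j,k$ are distinct.

For continuous non-degenerate $w$, glue the intervals $\{i\}\times[0,\tau_{ii}]$ by identifying $(i,u)$ with $(j,u)$ for $u\le\tau_{ij}$, and map $(i,u)$ to $w_i(u)$. The $k$th interval leaves the union of the earlier ones at height $\max_{j<k}\tau_{jk}$. By non-degeneracy it does so at an interior point of an edge, and adds an edge of positive length. The result is therefore a graph spatial tree $\B_K(w)$, in which the branch point $i\wedge j$ has height $\tau_{ij}$. For degenerate $w$ set $\B_K(w)=\varnothing$. Finally, $\kappa_n$ denotes linear interpolation of paths between the times $k/n$.

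\subsection{Main results}

\begin{theorem}[Convergence of the skeleton]\label{main}
Consider branching random walk with any $d,L\ge1$, or lattice trees with $d>8$ and $L$ sufficiently large. Let $s>0$ and $K\ge1$. As $n\to\infty$, $\P^s_n(\kappa_nW^n\text{ is non-degenerate})\to1$, and the law under $\P^s_n$ of
\[
\big(I^n,J^n,S^n,W^n,\tau(W^n),\B_K(\kappa_nW^n)\big)
\]
converges weakly to the law under $\N^s$ of $\big(I,J,S,W,\tau(W),\B_K(W)\big)$ in
\[
\MF(\R_+\times\D)^2\times\R_+\times\D^K\times\R_+^{K\times K}\times\mathbb T_{gst}.
\]
The same holds with $\tau(\kappa_nW^n)$ in place of $\tau(W^n)$.
\end{theorem}

This is \cite[Theorem 13]{CFHP}. The last sentence gives Theorem 14 there, which expresses the same vector in unscaled variables. The next result is \cite[Theorem 19]{CFHP}, extended to branching random walk. Let $\pi_K(x)$ be the last ancestor of $x$ in the subtree spanned by the root and $V_1,\dots,V_K$.

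\begin{theorem}[Density of the skeleton]\label{dense}
In the models of Theorem~\ref{main}, for all $s,\eps>0$, the $\P^s_n$-probability of each of the following events tends to $0$ as $K\to\infty$, uniformly in $n$:
\begin{itemize}
\item[(a)] $\max_x\min_{i\le K}\|\varphi(x)-\varphi(V_i)\|\ge\eps\sqrt n$;
\item[(b)] $\max_x\big(|x|-|\pi_K(x)|\big)>\eps n$;
\item[(c)] $\max_x\|\varphi(x)-\varphi(\pi_K(x))\|>\eps\sqrt n$.
\end{itemize}
\end{theorem}

Section 2 contains four elementary lemmas, and Sections 3 and 4 prove the two theorems. The appendix, which is not needed for either theorem, recovers the abstract criterion of \cite{CFHP}.

\section{Some elementary results}

Let $E$ be the set of pairs $(u,w)$ in which $u\ge0$ and $w$ is continuous, starts at $0$ and is constant on $[u,\infty)$. It is Polish for the metric $|u-u'|+\|w-w'\|_\infty$. The endpoint map $e(u,w)=(u,w(u))$ is continuous. The image of $I$ under $e$ is the space-time occupation measure
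\[
Y(du,dz)=du\,X_u(dz).
\]

\begin{lemma}\label{gst}
Let $w^n,w$ be $K$-tuples of continuous paths from $0$ with finite lifetimes. Suppose that $w^n\to w$ uniformly, $\tau(w^n)\to\tau(w)$, and $w$ is non-degenerate. Then $w^n$ is non-degenerate for large $n$, and $\B_K(w^n)\to\B_K(w)$.
\end{lemma}

\begin{proof}
Non-degeneracy is an open condition on $\tau$. For distinct $i,j,k$, exactly one of $\tau_{ij},\tau_{ik},\tau_{jk}$ is largest, and it is the same one for $w^n$ when $n$ is large. Leaf $k$ fails to descend from $i\wedge j$ precisely when the largest is $\tau_{ij}$. The sets of leaves descending from the branch points determine a shape, so the shapes eventually agree. Each edge lies below some leaf $i$ and runs between heights $a<b$ that are entries of $\tau$ or zero. Its length $b-a$ and its path $t\mapsto w_i(a+t(b-a))$, $t\in[0,1]$, both converge, the latter uniformly.
\end{proof}

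\begin{lemma}\label{limit}
$\N^s$-almost surely, $W$ is non-degenerate, and for all $i,j$,
\[
\tau_{ij}(W)=\operatorname{Leb}\{t\le U_i\wedge U_j:W_i(t)=W_j(t)\}.
\]
\end{lemma}

\begin{proof}
By \eqref{snake}, $(U_i,W_i)=(\zeta_{r_i},\xi_{r_i})$ with $r_1,\dots,r_K$ independent and uniform in $[0,\theta]$. Condition on $\zeta$ and the $r_i$. A Brownian path is constant on no interval, so $\tau_{ii}=U_i$. For $i\ne j$, the difference $W_i-W_j$ is a Brownian motion on $[m(r_i,r_j),U_i\wedge U_j]$, and its zero set there is null. This gives the formula, and $\tau_{ij}=m(r_i,r_j)$.

Almost surely no $r_i$ is a one-sided local minimum of $\zeta$. Hence $m(r_i,r_j)$ is a positive local minimum value, smaller than $U_i\wedge U_j$. Distinct local minima of $\zeta$ have distinct values, so $m(r_i,r_j)\ne m(r_j,r_k)$ whenever $r_i<r_j<r_k$.
\end{proof}

\begin{lemma}\label{rigid}
Let $d>8$. Then $\N^s$-almost surely, $I$ is the only measure $\mu\in\MF(E)$ such that $\mu\circ e^{-1}=Y$ and, for $\mu$-almost every $(u,w)$, the graph $\{(t,w(t)):t\le u\}$ lies in $\supp Y$.
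\end{lemma}

\begin{proof}
Put $z_r=\xi_r(\zeta_r)$. By \eqref{snake}, $\supp Y$ is the image of the continuous map $r\mapsto(\zeta_r,z_r)$, which factors through $\T_\zeta$. We first check that the map is injective on $\T_\zeta$.

Given $\zeta$, the increment $z_r-z_{r'}$ is centred Gaussian with variance $\sigma_0^2d_\zeta(r,r')$ per coordinate. Since $\zeta$ is H\"older of every order below $1/2$, Kolmogorov's criterion makes $z$ H\"older of every order below $1/4$. Fix $\alpha\in(2/d,1/4)$ and $\delta>0$. Suppose that $z_r=z_{r'}$ for some $r,r'$ with $d_\zeta(r,r')>\delta$. Then for every large $k$, two points of $k^{-1}\Z\cap[0,\theta]$ at $d_\zeta$-distance more than $\delta$ have $z$-values within $k^{-\alpha}$. For a given $k$ this has conditional probability $O(k^{2-\alpha d})\to0$. Injectivity follows.

Thus $\supp Y$ is homeomorphic to a real tree. It contains the graph of each $\xi_r$ over $[0,\zeta_r]$: for $t\le\zeta_r$, the last $r'\le r$ with $\zeta_{r'}=t$ has $z_{r'}=\xi_r(t)$. Now let $(u,w)\in E$ have its graph in $\supp Y$, and choose $r$ with $(u,w(u))=(\zeta_r,z_r)$. The graphs of $w$ and $\xi_r$ are arcs in $\supp Y$ with the same endpoints, so $w=\xi_r$.

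Hence $\mu$, like $I$, is carried by the compact set $\{(\zeta_r,\xi_r):r\le\theta\}$. On this set $e$ is injective, and the two measures have the same image under $e$.
\end{proof}

We turn to the discrete models. Let $\omega,\omega',\omega''$ denote finite paths from $0$ with steps in $\Omega$. Write $|\omega|$ for the number of steps and $\omega\omega'$ for concatenation. Let $N(\omega)$ be the number of vertices whose unscaled ancestral path is $\omega$, and put $p(\omega)=\E N(\omega)$. Thus $\sum_{|\omega|=m}p(\omega)=\E\#\T_m\le C$. Let $\T^x$ be the tree formed by $x$ and its descendants, rooted at $x$ and translated to start at $0$.

\begin{lemma}\label{cut}
\emph{(a)} For every function $g\ge0$ of a rooted tree with positions,
\[
\E\sum_{x\text{ with path }\omega}g(\T^x)\le Cp(\omega)\,\E g(\T).
\]
In particular $p(\omega\omega')\le Cp(\omega)p(\omega')$.

\emph{(b)} If $\omega'$ and $\omega''$ do not share a first step (either may have length zero), then
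\[
\E[N(\omega\omega')N(\omega\omega'')]\le Cp(\omega)p(\omega')p(\omega'').
\]
\end{lemma}

\begin{proof}
Cut a lattice tree at the endpoint $x$ of $\omega$. In (a), the pieces are the descendants of $x$ and the rest. In (b), they are the two branches at $x$ that begin with the first steps of $\omega'$ and $\omega''$, and the rest; a path of length zero gives the one-point branch. The pieces are lattice trees containing the respective paths. They determine the original tree, and their weights multiply to its weight. Summing over them independently gives (a) with $C=\rho$ and (b) with $C=\rho^2$.

For branching random walk, (a) is the branching property, and $p(\omega)=q^{|\omega|}$ with $q=1/\#\Omega\le1/2$. For (b), put $a=|\omega\omega'|$ and $a'=|\omega\omega''|$. The mean number of pairs in $\T_a\times\T_{a'}$ with last common ancestor in generation $j$ is $\gamma$ if $j<a\wedge a'$, and $1$ if $j=a\wedge a'$. Such a pair can have the prescribed paths only if $j\le|\omega|$, and then has them with probability $q^{a+a'-j}$. The sum over $j$ is at most $2(\gamma\vee1)q^{a+a'-|\omega|}$.
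\end{proof}

\section{Proof of Theorem~\ref{main}}

Interpolation moves each $w^n_x$ by $O(n^{-1/2})$ in the supremum norm, and each entry of $\tau(W^n)$ by at most $1/n$. Also, uniform convergence implies Skorokhod convergence. So we may replace every $w^n_x$ by $\kappa_nw^n_x$ and work in $E$. We do this in Sections 3 and 4 without changing notation. Then $Y^n:=I^n\circ e^{-1}$ equals $du\,X^n_u(dz)$.

Below, $R$ is a positive integer, and constants $C$ depend only on the model, $s$ and $R$ unless a subscript says otherwise. By (A1),
\begin{equation}\label{cond}
\P^s_n\le Cn\,\P,\qquad\text{and}\qquad \P^s_n(S^n>t)\to s/t\quad\text{for }t\ge s.
\end{equation}
Splitting a pair of paths where they separate, we get $\E[(\#\T_m)^2]\le C(m+1)$ from Lemma~\ref{cut}(b). Hence
\begin{equation}\label{L2}
\E^s_n[X^n_u(1)^2]\le C\qquad(u\le R).
\end{equation}

\subsection{Tightness and the occupation measure}

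\begin{lemma}\label{occ}
Under $\P^s_n$, the pairs $(I^n,S^n)$ are tight in $\MF(E)\times\R_+$, and $(Y^n,S^n)$ converges in law to $(Y,S)$ under $\N^s$.
\end{lemma}

\begin{proof}
Lemma~\ref{cut}(a), applied at generations $j\le k\le m$, and (A2) give
\[
\E\sum_{x\in\T_m}\|\varphi(x_k)-\varphi(x_j)\|^6\le C(k-j)^3.
\]
So the measures $\E\sum_{x\in\T_m}\delta_{w^n_x}$, for $m\le Rn$, have bounded mass and are uniformly tight by Kolmogorov's criterion. By \eqref{cond}, the same holds for the mean measures under $\P^s_n$ of $I^n$ restricted to $\{u\le R\}$. Markov's inequality and Prokhorov's theorem make these restrictions tight as random measures. They equal $I^n$ when $S^n\le R$, and $S^n$ is tight by \eqref{cond}. This proves tightness.

Let $f\ge0$ be bounded and continuous on $\R_+\times\R^d$, and zero for $u\ge R$. Take independent uniform times $u_1,\dots,u_k\in[0,R]$, independent of $\T$. By (A3),
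\[
\frac Rk\sum_{j\le k}X^n_{u_j}\big(f(u_j,\cdot)\big)
\]
converges in law to the same expression in $X$. By \eqref{L2} it differs from $Y^n(f)$ by $O(k^{-1/2})$ in $L^2$, uniformly in $n$. The corresponding bound for $X$ holds by Fatou's lemma. Thus $Y^n(f)$ converges in law to $Y(f)$, for every value of $s$. Consequently, for $t\ge s$,
\[
\E^s_n\big[e^{-Y^n(f)};S^n>t\big]=\P^s_n(S^n>t)\,\E^t_n\big[e^{-Y^n(f)}\big]
\to\frac st\,\N^t\big[e^{-Y(f)}\big]=\N^s\big[e^{-Y(f)};S>t\big].
\]
The limit law of $S^n$ has no atoms, so these quantities identify every subsequential limit of $(Y^n,S^n)$.
\end{proof}

\subsection{Recovering the ancestral paths}

Fix $\delta,\eta>0$, and let $O_\delta$ be the open ball of radius $\delta$ about the origin of $\R^{1+d}$. Call a vertex $x$ \emph{tall} if $S^n$, computed for $\T^x$, exceeds $\delta$. Call it \emph{thin} if it is tall and $Y^n(O_\delta)$, computed for $\T^x$, is at most $\eta$.

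\begin{lemma}\label{thin}
For all $s,\delta>0$,
\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\sup_m\P^s_n(\T_m\text{ contains a thin vertex})=0.
\]
\end{lemma}

\begin{proof}
By \eqref{cond}, Lemma~\ref{cut}(a) and (A1), the probability is at most
\[
Cn\,\P\big(S^n>\delta,\ Y^n(O_\delta)\le\eta\big)\le C_\delta\,\P^\delta_n\big(Y^n(O_\delta)\le\eta\big).
\]
The set of measures giving $O_\delta$ mass at most $\eta$ is closed. By Lemma~\ref{occ}, the limit superior is therefore at most $C_\delta\,\N^\delta(Y(O_\delta)\le\eta)$. This tends to $0$ with $\eta$, because the origin belongs to $\supp Y$ by \eqref{snake}.
\end{proof}

\begin{proposition}\label{hist}
The law of $(I^n,S^n)$ under $\P^s_n$ converges to that of $(I,S)$ under $\N^s$.
\end{proposition}

\begin{proof}
Suppose first that $d>8$. Let $(I',S')$ be a subsequential limit, and put $Y'=I'\circ e^{-1}$. We show that the graphs of the paths in $\supp I'$ lie in $\supp Y'$.

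Fix $t,\delta>0$. Let $\mathcal A_\eta$ be the set of $\mu\in\MF(E)$ with the following property: for every $(u,w)\in\supp\mu$ with $u>t+\delta$, the closed ball of radius $2\delta$ about $(t,w(t))$ has $\mu\circ e^{-1}$-mass at least $\eta$. This set is closed. Indeed, if $\mu_k\to\mu$, then each point of $\supp\mu$ is a limit of points of $\supp\mu_k$, and the mass of a closed ball is jointly upper semicontinuous in the measure and the centre.

If $(u,w^n_x)\in\supp I^n$ and $u>t+\delta$, then the ancestor $y=x_{\lfloor nt\rfloor}$ is tall. Unless $y$ is thin, $Y^n$ gives mass more than $\eta$ to the ball of radius $\delta$ about $(|y|/n,\varphi(y)/\sqrt n)$. This centre is within $O(n^{-1/2})$ of $(t,w^n_x(t))$. So for large $n$ we have $I^n\in\mathcal A_\eta$ unless $\T_{\lfloor nt\rfloor}$ contains a thin vertex. By Lemma~\ref{thin} and the portmanteau theorem, $I'\in\bigcup_{\eta>0}\mathcal A_\eta$ almost surely.

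This holds simultaneously for all positive rational $t$ and $\delta$. Letting $\delta\downarrow0$ and using continuity, we find that $(t,w(t))\in\supp Y'$ for every $(u,w)\in\supp I'$ and every $t\le u$.

By Lemma~\ref{occ}, $(Y',S')$ has the law of $(Y,S)$. Couple $I'$ with the snake so that these two pairs are equal. Lemma~\ref{rigid} then gives $I'=I$, which identifies the limit.

For branching random walk with $d\le8$, apply the result just proved to the model in $\Z^{9d}$ with steps in $\Omega^9$. Projection onto the first $d$ coordinates is continuous. It sends this model to the original one, and the $9d$-dimensional snake to the $d$-dimensional one.
\end{proof}

\subsection{Branch times and the skeleton}

The map $\mu\mapsto(\mu/\mu(1))^{\otimes K}$ is continuous at every $\mu\ne0$. So Proposition~\ref{hist} gives the convergence in law
\begin{equation}\label{sample}
\big(I^n,J^n,S^n,(U^n_i,W^n_i)_{i\le K}\big)\Longrightarrow\big(I,J,S,(U_i,W_i)_{i\le K}\big).
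\end{equation}
To add the branch times, define
\[
\tau^{\eps}_{ij}=\int_0^{U_i\wedge U_j}\Big(1-\frac{\|W_i(t)-W_j(t)\|}{\eps}\Big)_+dt,
\]
and define $\tau^{n,\eps}_{ij}$ in the same way from the discrete samples. These are continuous functions on $E^K$, so they converge jointly with \eqref{sample}. By Lemma~\ref{limit}, $\tau^\eps\to\tau(W)$ almost surely as $\eps\downarrow0$. We claim that for every $\beta>0$,
\begin{equation}\label{close}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\P^s_n\big(|\tau^{n,\eps}_{ij}-\tau_{ij}(W^n)|>\beta\big)=0.
\end{equation}

For $i=j$ the difference is at most $1/n$, so let $i\ne j$. For vertices $x,x'$, let $b\le|x|\wedge|x'|$ be the last generation up to which their ancestral paths agree. Put
\[
\Delta(x,x')=\#\big\{k:\ b\le k\le|x|\wedge|x'|,\ \|\varphi(x_k)-\varphi(x'_k)\|\le2\eps\sqrt n\big\}.
\]
The interpolated paths of $x$ and $x'$ have branch time $b/n$. Since steps are bounded, for large $n$ we have
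\[
0\le\tau^{n,\eps}_{ij}-\tau_{ij}(W^n)\le\Delta(V_i,V_j)/n.
\]

Let $\nu^n_t=C_0n\,\E X^n_t$, the mean counting measure of the rescaled positions in generation $\lfloor nt\rfloor$. To bound the mean of $\sum\Delta(x,x')$, split the pair of paths at generation $b$ by Lemma~\ref{cut}(b). Then split each branch at generation $k$ by Lemma~\ref{cut}(a). The common trunk and the two final pieces are unconstrained, and each sums to at most $Cn$. The two middle pieces have the same length $k-b$ and end within $2\eps\sqrt n$ of each other. Summing over this length gives
\[
\E\sum_{|x|,|x'|<Rn}\Delta(x,x')\le Cn^4\,Q_n(\eps),\qquad
Q_n(\eps)=\int_0^R(\nu^n_t\otimes\nu^n_t)\big(\|z-z'\|\le2\eps\big)\,dt.
\]
On the event $G=\{S^n\le R,\ \#\T\ge n^2/R\}$, each pair is sampled with conditional probability at most $R^2n^{-4}$. With \eqref{cond}, this yields
\[
\E^s_n\big[\Delta(V_i,V_j)/n;\,G\big]\le C\,Q_n(\eps).
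\]

For $t>0$ we have $\nu^n_t=C_0n\,\P(S^n>t)\,\E^t_nX^n_t$. By (A1), (A3) and the uniform integrability in \eqref{L2}, this converges weakly to a constant multiple of $\N[X_t]$, which is the law of $B_t$. The masses of the $\nu^n_t$ are bounded by (A2). Hence
\[
\limsup_nQ_n(\eps)\le C\int_0^R\P(\|B_{2t}\|\le2\eps)\,dt\longrightarrow0\qquad(\eps\downarrow0).
\]
Finally, $\#\T=C_0n^2I^n(1)$, so Proposition~\ref{hist} gives $\limsup_n\P^s_n(G^c)\to0$ as $R\to\infty$. This proves \eqref{close}.

By \eqref{close} and the standard approximation theorem \cite[Theorem 3.2]{Bil}, $\tau(W^n)$ converges to $\tau(W)$ jointly with \eqref{sample}. Pass to a Skorokhod representation. The limit $W$ is non-degenerate by Lemma~\ref{limit}. By Lemma~\ref{gst}, almost surely $W^n$ is eventually non-degenerate and $\B_K(W^n)\to\B_K(W)$. Theorem~\ref{main} follows.\qed

\section{Proof of Theorem~\ref{dense}}

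\begin{lemma}\label{mod}
For all $s,\eps>0$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\P^s_n\Big(\max_{x\in\T}\ \max_{(|x|-\delta n)_+\le j\le|x|}\|\varphi(x)-\varphi(x_j)\|>\eps\sqrt n\Big)=0.
\]
\end{lemma}

\begin{proof}
By \eqref{cond} we may work on $\{S^n\le R\}$. Let $\delta\le1$ and $h=2^k/n\le\delta$. A \emph{$k$-link} is a pair $(y,z)$ such that $|y|<Rn$ is a multiple of $2^k$, $z$ is a descendant of $y$ in generation $|y|+2^k$, and $\T^z$ reaches generation $2^k-1$. The link is \emph{long} if $\|\varphi(z)-\varphi(y)\|>h^{1/12}\sqrt n$.

There are at most $C/h$ choices of $|y|$. Apply Lemma~\ref{cut}(a) at $y$ and at $z$, then (A2) and (A1). The mean number of long $k$-links is at most
\[
\frac Ch\cdot\frac{(hn)^3}{h^{1/2}n^3}\cdot\frac1{hn}=\frac{C\sqrt h}{n}.
\]
Summing over $k$ and using \eqref{cond}, a long link exists with $\P^s_n$-probability at most $C\sqrt\delta$.

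Suppose there is none, and fix $x$ and $j$ as in the statement. Call a dyadic interval $[i2^k,(i+1)2^k]\subset[j,|x|]$, with $k\ge0$, admissible if $(i+2)2^k-1\le|x|$. Each such interval gives a link on the ancestral line of $x$. Unit intervals are admissible, so the maximal admissible intervals tile $[j,|x|]$. The dyadic parent of a maximal interval of length $2^k$ either starts before $j$ or ends after $|x|-2^{k+1}+1$. Hence at most three maximal intervals have length $2^k$, and
\[
\|\varphi(x)-\varphi(x_j)\|\le3\sqrt n\sum_{2^k\le\delta n}(2^k/n)^{1/12}\le C\delta^{1/12}\sqrt n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Fix $\beta>0$. Use Lemma~\ref{mod}, Proposition~\ref{hist} and Lemma~\ref{thin} to choose, in this order, $\delta\le s\wedge(\eps/3)$, $R$ and $\eta\in(0,1)$. We do so in such a way that, for all $n$ beyond some $n_0\ge1/\delta$, the following hold together with probability at least $1-\beta$:
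\begin{itemize}
\item every vertex is within $\eps\sqrt n/3$ of each of its ancestors at most $3\delta n$ generations back;
\item $S^n\le R$ and $I^n(1)\le R$;
\item none of the generations $\lfloor k\delta n\rfloor$, $0\le k\le R/\delta$, contains a thin vertex.
\end{itemize}

On this event, let $y$ be a tall vertex in one of these generations. The descendants of $y$ within $\delta n$ generations make up a fraction at least $\eta/R$ of $\T$. These sets are disjoint for different $y$ in one generation, so each generation has at most $R/\eta$ tall vertices. Given $\T$, the probability that one of the sets contains no $V_i$ is thus at most
\[
(1+R/\delta)(R/\eta)(1-\eta/R)^K,
\]
which tends to $0$ as $K\to\infty$.

Suppose that every such set contains some $V_i$. Given $x$, put $k=(\lfloor|x|/(\delta n)\rfloor-1)_+$ and $y=x_{\lfloor k\delta n\rfloor}$. Then $y$ is tall; for $k=0$ this holds because $S^n>s\ge\delta$. Also $|x|-|y|\le3\delta n$. So $x$ and some $V_i$ both descend from $y$ within $3\delta n$ generations, and $\pi_K(x)$ lies between $y$ and $x$. None of (a), (b), (c) can then occur.

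This covers all $n\ge n_0$ at once. For each of the finitely many $n<n_0$, the tree is almost surely finite, so with probability tending to one as $K\to\infty$ every vertex is sampled.
\end{proof}

\section*{Appendix. General historical processes}

Theorem 46 of \cite{CFHP} treats abstract processes for which historical convergence is assumed. Its hypotheses imply (i)--(iv) below, so it follows from the next proposition. The branch-time argument here is essentially that of \cite{CFHP}. Paths are no longer interpolated.

\begin{proposition}
Let $H^n$ be c\`adl\`ag $\MF(\D)$-valued processes, absorbed at zero at their extinction times $S^n\in(0,\infty)$. Define $I^n$, $J^n$, $\P^s_n$ and the samples from $J^n$ as before. Assume the following for all $s,R,\delta>0$.
\begin{itemize}
\item[(i)] $\P(S^n>s)>0$ and $n\P(S^n>s)\to c/s$, for a constant $c>0$.
\item[(ii)] The finite-dimensional distributions of $H^n$ under $\P^s_n$ converge to those of $H$ under $\N^s$, and $\sup_n\sup_{u\le R}\E^s_n[H^n_u(1)^2]<\infty$.
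\item[(iii)] Almost surely, $I^n$-almost every $(u,w)$ has $w(0)=0$ and $\mathfrak L(w)=\lfloor nu\rfloor/n$.
\item[(iv)] Let $F_\eps$ be the set of pairs $(u,w),(u',w')$ with $u,u'\le R$ whose branch time $\tau$ satisfies $\tau+\delta\le u\wedge u'$ and $\|w(\tau+\delta)-w'(\tau+\delta)\|<\eps$. Then
\[
\lim_{\eps\downarrow0}\limsup_n\E^s_n[(I^n\otimes I^n)(F_\eps)]=0.
\]
\end{itemize}
Then the conclusions of Theorem~\ref{main} hold.
\end{proposition}

\begin{proof}
By (ii), the mean measures of $I^n$ restricted to $\{u\le R\}$ converge weakly, and so are tight. The rest of the proof of Lemma~\ref{occ}, with $H$ and $I$ in place of $X$ and $Y$, gives $(I^n,S^n)\Rightarrow(I,S)$. This implies \eqref{sample}, with paths in $\D$. Take a Skorokhod representation.

The limit paths are continuous, so by (iii) both $W^n$ and $\kappa_nW^n$ converge uniformly to $W$. Under uniform convergence, lifetimes are lower semicontinuous and first disagreement times are upper semicontinuous. The lifetimes of $W^n_i$ and $\kappa_nW^n_i$ are at most $U^n_i\to U_i=\mathfrak L(W_i)$, so they converge. Thus both $\tau_{ij}(W^n)$ and $\tau_{ij}(\kappa_nW^n)$ have limit superior at most $\tau_{ij}(W)$.

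Let $i\ne j$, and suppose that $\tau_{ij}(W^n)+2\delta<\tau_{ij}(W)$ and $S^n\le R$. Once the sampled times are within $\delta$ of their limits and the paths are within $\eps/2$ of theirs, the sampled pair lies in $F_\eps$. Therefore
\[
\P\big(\tau_{ij}(W^n)+2\delta<\tau_{ij}(W)\big)
\le o(1)+\P^s_n\big(S^n>R\text{ or }I^n(1)<1/R\big)+R^2\,\E^s_n[(I^n\otimes I^n)(F_\eps)].
\]
Let $n\to\infty$, then $\eps\downarrow0$, then $R\to\infty$. It follows that $\tau(W^n)\to\tau(W)$ in probability. Interpolation lowers a first disagreement time by at most $1/n$, so $\tau(\kappa_nW^n)\to\tau(W)$ in probability as well. Lemmas~\ref{limit} and~\ref{gst}, applied along almost surely convergent subsequences, complete the proof.
\end{proof}

\end{document}
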